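\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kc}{\overline{\mathcal{K}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\etc}{\overline{\mathrm{et}}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{trace}}

\title{Existence and Uniqueness Thresholds of a Path Diagram}
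\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drton, Fox, K\"aufl and Pouliot found the least sample size $m(\G)$ at which the likelihood of the Gaussian structural equation model with path diagram $\G$ is almost surely bounded. They asked when the supremum is also attained. We show that for every acyclic diagram, $m(\G)$ observations almost surely give a unique maximizer in the closure of the model. For cyclic diagrams the same holds from an explicit second bound on. We then give a necessary and sufficient geometric condition for the maximizer to lie almost surely in the model itself. As those authors conjectured, the condition can fail. It fails for a generically identifiable acyclic diagram. It also fails for a digraph on four nodes, whose likelihood at sample size $m(\G)$ is almost surely bounded and almost surely has no maximizer. For an acyclic diagram, the threshold for existence and uniqueness of the estimate is either $m(\G)$ or infinite, and we prove that deciding which is $\Pi_2^p$-hard.
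\end{abstract}

\section{Introduction}

A linear structural equation model describes a random vector $X=(X_1,\dots,X_p)$ as the solution of a system $X=\Lambda^TX+\epsilon$, where $\epsilon$ is a centered Gaussian vector with covariance matrix $\Omega$. The covariance and precision matrices of $X$ are then
\begin{equation}\label{eq:param}
\Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},\qquad
K=(I-\Lambda)\Omega^{-1}(I-\Lambda)^T .
\end{equation}
A path diagram prescribes zeros in $\Lambda$ and $\Omega$. Drton et al.\ \cite{DFKP} determined from the diagram how many observations make the likelihood bounded. A bounded likelihood suffices to define a likelihood ratio statistic, but an estimate requires a maximizer. This paper studies when a maximizer exists and is unique.

\subsection*{Background}

Let $\G=(V,D,B)$ be a mixed graph on $V=\{1,\dots,p\}$, with directed edges $D$, bidirected edges $B$ and no self-loops. It is \emph{acyclic} if it has no directed cycle, and a \emph{digraph} if $B=\emptyset$. It is \emph{bow-free} if no two nodes are joined by both a directed and a bidirected edge.

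The parameters of the model are the pairs $(\Lambda,\Omega)$ with $I-\Lambda$ invertible and $\Omega$ positive definite such that $\lambda_{ij}=0$ unless $i\to j$, and $\omega_{ij}=0$ unless $i=j$ or $i\bi j$. We write $\PD(\G)$ and $\K(\G)$ for the sets of matrices $\Sigma$ and $K$ obtained in \eqref{eq:param}. The closure of $\K(\G)$ is $\Kc(\G)$. Closures of models are always taken within the positive definite cone.

Let $\pa(i)$ be the set of parents of $i$, and put $\Pa(A)=A\cup\bigcup_{i\in A}\pa(i)$. Let $C_1,\dots,C_l$ be the connected components of $(V,B)$, and define
\[
m(\G)=\max_j|\Pa(C_j)|.
\]

\subsection*{Maximum likelihood thresholds}

The rows of the data matrix $\X\in\R^{n\times p}$ are an independent sample from a nonsingular centered normal distribution, which need not belong to the model. Thus ``almost surely'' (a.s.) means outside a Lebesgue null set. With $S_n=\X^T\X/n$ and $\langle K,S\rangle=\tr(KS)$, the log-likelihood is, up to constants, $\ell(K\mid S_n)$, where
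\[
\ell(K\mid S)=\log\det K-\langle K,S\rangle .
\]
If a mean vector is estimated as well, all sample sizes below increase by one.

\begin{theorem}[{\cite[Theorem 2]{DFKP}}]\label{thm:old}
The function $\ell(\cdot\mid S_n)$ is a.s.\ bounded above on $\K(\G)$ if $n\ge m(\G)$, and a.s.\ unbounded above if $n<m(\G)$.
\end{theorem}

A \emph{maximum likelihood estimate} (MLE) is a maximizer over $\K(\G)$. An \emph{extended MLE} is a maximizer over $\Kc(\G)$. The two suprema agree, so the MLEs are the extended MLEs that lie in $\K(\G)$. Uniqueness always refers to the matrix $K$, as $(\Lambda,\Omega)$ need not be identifiable. Define the \emph{estimation thresholds}
\begin{align*}
\et(\G)&=\min\{N:\text{for all $n\ge N$ there is a.s.\ exactly one MLE}\},\\
\etc(\G)&=\min\{N:\text{for all $n\ge N$ there is a.s.\ exactly one extended MLE}\},
\end{align*}
with $\min\emptyset=\infty$. By Theorem~\ref{thm:old}, both are at least $m(\G)$.

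For acyclic digraphs, estimation reduces to least squares and both thresholds equal $m(\G)$; see \cite{AKRS,MRS} for refinements. For ancestral graphs an MLE is known to exist when $n\ge p$, although there may be several local maxima \cite{DR}. The graphs for which the single steps of a block-coordinate algorithm have unique solutions are characterized in \cite{DFW}. Attainment of the global supremum for general mixed graphs is raised as an open problem in \cite{Drton,DFKP}. Remark~1 of \cite{DFKP} conjectures that it can fail with positive probability when $n\ge m(\G)$.

\subsection*{Main results}

Delete from $\G$ all directed edges that lie on no directed cycle. We call the vertex sets of the resulting connected components the \emph{blocks} of $\G$. Each block $Q$ is a union of sets $C_j$. Let $H_Q$ be the undirected graph on $\Pa(Q)$ in which two nodes are adjacent if they both lie in $\Pa(C_j)$ for some $C_j\subseteq Q$. The \emph{coloring number} $\col(H)$ is the least $k$ such that the nodes of $H$ can be ordered with each having fewer than $k$ earlier neighbors. Put
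\[
m^*(\G)=\max_Q\col(H_Q).
\]
Then $m(\G)\le m^*(\G)\le\max_Q|\Pa(Q)|$. All three numbers agree if the nodes of each directed cycle lie in a single $C_j$, because the blocks are then the sets $C_j$. This includes all acyclic graphs.

A smooth embedded submanifold $\Y\subseteq\Kc(\G)$ is a \emph{ridge} if some $K_0\in\Y$ has an open neighborhood $O$ in the space of symmetric matrices, with a smooth function $h:O\to\R$ such that
\begin{equation}\label{eq:ridge}
h=0\ \text{ on }\Y\cap O,\qquad h\ge\dist(\cdot,\Y)\ \text{ on }\Kc(\G)\cap O .
\end{equation}
The boundary of a half-space and the tip of the cusp $x^2=y^3$ are typical examples. A ridge is \emph{missing} if it is disjoint from $\K(\G)$.

\begin{theorem}\label{thm:main}
Let $\G$ be a mixed graph.
\begin{enumerate}
\item[(a)] An extended MLE exists a.s.\ when $n\ge m(\G)$, and $m(\G)\le\etc(\G)\le m^*(\G)$.
\item[(b)] If there is no missing ridge, then $m(\G)\le\et(\G)\le m^*(\G)$.
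\item[(c)] If there is a missing ridge, then for every $n\ge\max_Q|\Pa(Q)|$ there is no MLE with positive probability. Hence $\et(\G)=\infty$.
\end{enumerate}
In particular, if $\G$ is acyclic, then $\etc(\G)=m(\G)$ and $\et(\G)\in\{m(\G),\infty\}$.
\end{theorem}

\begin{example}
The cyclic graph in Figure~1(b) of \cite{DFKP} has the blocks $\{1\}$ and $Q=\{2,\dots,6\}$. The graph $H_Q$ is the union of the cliques $\{1,2,3,4\}$ and $\{3,4,5,6\}$. So $\etc(\G)=m(\G)=m^*(\G)=4$.
\end{example}

The next result proves the conjecture from \cite{DFKP}. Part (a) needs no correlated errors. Part (b) needs no feedback, and its model is generically identifiable, as are all bow-free acyclic models \cite{BP}.

\begin{theorem}\label{thm:fail}
\begin{enumerate}
\item[(a)] For each $k\ge1$ there is a digraph with $p=4k$ and $m(\G)=3k$ that a.s.\ has no MLE when $n<4k$. For every $n\ge4k$ it has no MLE with positive probability.
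\item[(b)] There is a bow-free acyclic mixed graph that, for every $n$, has no MLE with positive probability.
\end{enumerate}
\end{theorem}

One would like to replace the condition on ridges by a rule as simple as the formula for $m(\G)$. Our last result shows that no such rule should be expected.

\begin{theorem}\label{thm:hard}
It is $\Pi_2^p$-hard to decide whether an acyclic mixed graph has $\et(\G)=m(\G)$ rather than $\et(\G)=\infty$. In particular, the problem is both NP-hard and coNP-hard.
\end{theorem}

\subsection*{Outline}

Section~\ref{sec:upper} reduces small samples to generic positive definite matrices $S$. Section~\ref{sec:ridge} treats such matrices, completes the proof of Theorem~\ref{thm:main}, and lists graphs without missing ridges. Sections~\ref{sec:digraph} and~\ref{sec:bap} prove Theorem~\ref{thm:fail}, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:undirected} relates $m^*(\G)$ to undirected models. Section~\ref{sec:discussion} states what remains open.

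We use three standard facts on semialgebraic sets \cite{BCR}. Sets defined from them by first-order formulas are semialgebraic. A semialgebraic set without interior points is null. A semialgebraic map on an open set is smooth on a dense open subset.

\section{Upper bounds on the estimation thresholds}\label{sec:upper}

Call $\G$ \emph{well posed} if $\ell(\cdot\mid S)$ has a maximizer in $\K(\G)$ for almost every positive definite $S$.

\begin{theorem}\label{thm:upper}
An extended MLE exists a.s.\ if $n\ge m(\G)$, and it is a.s.\ unique if $n\ge m^*(\G)$. If $\G$ is well posed, then an MLE exists a.s.\ for $n\ge m^*(\G)$. Otherwise, for each $n\ge\max_Q|\Pa(Q)|$, there is no MLE with positive probability.
\end{theorem}

We need three lemmas. Call a symmetric matrix $S$ \emph{admissible} if its principal submatrices indexed by the sets $\Pa(C_j)$ are positive definite. For $n\ge m(\G)$, the matrix $S_n$ is a.s.\ admissible.

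\begin{lemma}\label{lem:compact}
If $S$ is admissible, then the sets $\{K\in\Kc(\G):\ell(K\mid S)\ge c\}$ are compact, so an extended MLE exists. It is unique for almost every positive definite $S$.
\end{lemma}

\begin{proof}
The matrix $\Omega^{-1}$ is block-diagonal with respect to $C_1,\dots,C_l$. By \eqref{eq:param}, each $K\in\K(\G)$ is therefore a sum of positive semidefinite matrices supported on the sets $\Pa(C_j)\times\Pa(C_j)$. Let $\delta>0$ be the least eigenvalue of the corresponding submatrices of $S$. Then $\langle K,S\rangle\ge\delta\,\tr(K)$, and this inequality extends to $\Kc(\G)$. If $K$ has eigenvalues $\kappa_i$, then
\begin{equation}\label{eq:coercive}
\ell(K\mid S)\le\sum_{i=1}^p(\log\kappa_i-\delta\kappa_i).
\end{equation}
A lower bound on $\ell$ thus confines all $\kappa_i$ to a compact subset of $(0,\infty)$.

The function $f(S)=\max_{K\in\Kc(\G)}\ell(K\mid S)$ is finite and convex on the positive definite cone, so it is differentiable almost everywhere. If $K$ is a maximizer for $S$, then $-K$ is a subgradient of $f$ at $S$. Hence $K$ is unique wherever $f$ is differentiable.
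\end{proof}

Since $\Kc(\G)$ is a cone, the extended MLEs for an admissible $S$ are the maximizers of $\det K$ on $\{K\in\Kc(\G):\langle K,S\rangle=p\}$. The relation ``$K$ is an extended MLE for $S$'' is therefore semialgebraic.

The second lemma uses a familiar decomposition of mixed graphs; see \cite{Drton}. For a block $Q$, let $\G_Q$ be the graph on $\Pa(Q)$ consisting of the directed edges with head in $Q$ and the bidirected edges within $Q$. Its data are the corresponding submatrix of $S$.

\begin{lemma}\label{lem:blocks}
Let $S$ be admissible. Then $\G$ has an MLE if and only if every $\G_Q$ has one. If every $\G_Q$ has a unique extended MLE, then so does $\G$.
\end{lemma}

\begin{proof}
Every directed cycle lies in one block, so $\det(I-\Lambda)=\prod_Q\det(I-\Lambda)_{Q,Q}$. It follows that the matrices
\[
K^Q=(I-\Lambda)_{V,Q}\,(\Omega_{Q,Q})^{-1}\,[(I-\Lambda)_{V,Q}]^T
\]
vary independently of each other, that $K=\sum_QK^Q$, and that
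\[
\ell(K\mid S)=\sum_Q\ell_Q(K^Q),\qquad
\ell_Q(K^Q)=\log\det(K^Q)_{Q,Q}-\langle K^Q,S\rangle .
\]
The precision matrices of $\G_Q$ arise from $K^Q$ by adding numbers $d_k>0$ to the diagonal entries with $k\in\Pa(Q)\setminus Q$. Their log-likelihood is $\ell_Q(K^Q)+\sum_k(\log d_k-d_kS_{kk})$. The last sum is maximized at $d_k=1/S_{kk}$, which proves the first claim.

Any extended MLE for $\G$ is the limit of a maximizing sequence in $\K(\G)$. The summands $K^Q$ of that sequence, together with $d_k=1/S_{kk}$, form maximizing sequences for the graphs $\G_Q$. By Lemma~\ref{lem:compact}, these converge to the unique extended MLEs. This determines the limit of each $K^Q$, and hence of the sum.
\end{proof}

For an undirected graph $H$, let $\pi_H(S)$ be the vector of entries of $S$ on the diagonal and on the edges of $H$. The rank computation in the next proof is known from work on undirected models \cite{GS,Uhler}.

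\begin{lemma}\label{lem:transfer}
Let $\mathcal P$ be a semialgebraic set that contains $\pi_H(S)$ for almost every positive definite $S$. If $n\ge\col(H)$, then $\pi_H(S_n)\in\mathcal P$ a.s.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of data matrices in which any $n$ or fewer columns are linearly independent. It is open and has full measure. We claim that $\phi(\X)=\pi_H(\X^T\X/n)$ is a submersion on $\mathcal X$.

If the derivative at $\X$ is not onto, then $\X E=0$ for some symmetric $E\ne0$ supported on the diagonal and the edges of $H$. In an ordering that realizes $\col(H)$, take the last node $k$ whose column in $E$ is nonzero. By symmetry, this column is supported on $k$ and its earlier neighbors. It gives a linear relation among at most $n$ columns of $\X$, so $\X\notin\mathcal X$.

Let $\mathcal C$ be the image of the positive definite cone under $\pi_H$. It is open and convex. The set $\phi(\mathcal X)$ is open and lies in the closure of $\mathcal C$, so it lies in $\mathcal C$. The semialgebraic set $\mathcal C\setminus\mathcal P$ has no interior point and is thus null. Its preimage under the submersion $\phi$ is null as well.
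\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Existence of an extended MLE follows from Lemma~\ref{lem:compact}. For $\G_Q$, both the likelihood and admissibility depend on the data only through $\pi_{H_Q}$. Let $\mathcal P$ be the set of admissible values of this statistic for which $\G_Q$ has a unique extended MLE. By Lemmas~\ref{lem:compact} and~\ref{lem:transfer}, the statistic lies in $\mathcal P$ a.s.\ when $n\ge m^*(\G)$. Lemma~\ref{lem:blocks} gives uniqueness for $\G$.

By Lemma~\ref{lem:blocks}, $\G$ is well posed if and only if all $\G_Q$ are. In that case, repeat the argument with the set of admissible values for which $\G_Q$ has an MLE. Otherwise some $\G_Q$ has no MLE on a set of positive definite matrices of positive measure. For $n\ge|\Pa(Q)|$, the relevant submatrix of $S_n$ has a positive Wishart density, so this set has positive probability.
\end{proof}

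\section{Ridges}\label{sec:ridge}

The following result and Theorem~\ref{thm:upper} together prove Theorem~\ref{thm:main}. Ridges play the role of the active manifolds of nonsmooth optimization, whose generic existence in semialgebraic problems was shown in \cite{DIL}. We give a direct argument.

\begin{theorem}\label{thm:ridge}
A mixed graph is well posed if and only if it has no missing ridge.
\end{theorem}

\begin{proof}
Suppose that $\Y$ is a missing ridge, with $K_0$ and $h$ as in \eqref{eq:ridge}. The bound \eqref{eq:coercive} is locally uniform in $S$. So if a positive definite $S'$ has a unique extended MLE, then all extended MLEs for $S$ converge to it as $S\to S'$.

Put $W=\nabla h(K_0)$ and $S^t=K_0^{-1}+tW$. For $t=0$ the unique extended MLE is $K_0$. There are $c,C>0$ such that, for $t\ge0$ and $K\in\Kc(\G)$ near $K_0$,
\begin{align*}
\ell(K\mid S^t)-\ell(K_0\mid S^t)
&\le-c\|K-K_0\|^2-t\langle W,K-K_0\rangle\\
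&\le-(c-Ct)\|K-K_0\|^2-t\,h(K).
\end{align*}
As $h(K)\ge0$, we can fix a small $t>0$ for which $S^t$ is positive definite and $K_0$ is still the unique extended MLE.

Now let $S\to S^t$, and let $K$ be an extended MLE for $S$. Let $Y$ be the point of $\Y$ nearest to $K$, and put $d=\|K-Y\|$. Then $K$ and $Y$ tend to $K_0$, and $Y^{-1}-S\to-tW$. Concavity of $\ell$ gives
\[
0\le\ell(K\mid S)-\ell(Y\mid S)\le\langle Y^{-1}-S,K-Y\rangle
=-t\,h(K)+o(1)d\le(-t+o(1))d .
\]
Thus $d=0$ for all $S$ in a neighborhood of $S^t$. For these $S$ every extended MLE lies in $\Y$, and there is no MLE.

Conversely, suppose that $\G$ is not well posed. By Lemma~\ref{lem:compact} and semialgebraicity, there is a nonempty open set $\mathcal U$ of positive definite matrices on which the extended MLE $\hat K(S)$ is unique, lies outside $\K(\G)$, and is a smooth map of constant rank. After shrinking $\mathcal U$, the image $\Y=\hat K(\mathcal U)$ is an embedded submanifold, and $\hat K$ has a smooth right inverse $Y\mapsto S(Y)$.

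Since $\hat K(S)$ maximizes $\ell(\cdot\mid S)$ on $\Y$, the matrix $S-\hat K(S)^{-1}$ is normal to $\Y$. The map $S\mapsto(\hat K(S),S-\hat K(S)^{-1})$ is a continuous injection of $\mathcal U$ into the normal bundle of $\Y$. That bundle has the same dimension as $\mathcal U$, so the image is open by invariance of domain. Fix $K_0\in\Y$. There is then an $r>0$ such that $\hat K(S(Y)+N)=Y$ for all $Y\in\Y$ near $K_0$ and all $N$ normal at $Y$ with $\|N\|\le r$.

For $K$ near $K_0$, the nearest point $Y\in\Y$ depends smoothly on $K$. Define
\[
h(K)=\frac2r\,\langle S(Y)-Y^{-1},K-Y\rangle ,
\]
which vanishes on $\Y$. If $K\in\Kc(\G)$ and $d=\|K-Y\|>0$, take $N=-r(K-Y)/d$. Then
\[
0\ge\ell(K\mid S(Y)+N)-\ell(Y\mid S(Y)+N)=-\frac r2h(K)+rd+O(d^2).
\]
So $h(K)\ge d$ near $K_0$, and $\Y$ is a missing ridge.
\end{proof}

Diffeomorphisms are locally bi-Lipschitz, and $h$ may be multiplied by a constant. We may therefore look for ridges in the closure of $\PD(\G)$, using any smooth coordinates on a manifold that contains this closure.

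\begin{corollary}\label{cor:good}
Each of the following conditions implies that $\G$ is well posed, and hence that $\et(\G)\le m^*(\G)$.
\begin{enumerate}
\item[(a)] The set $\Kc(\G)$ is a smooth embedded manifold.
\item[(b)] The graph is ancestral, that is, it is acyclic and no bidirected edge joins a node to one of its ancestors.
\item[(c)] The graph is a digraph with $|\Pa(\{i\})\cap\Pa(\{j\})|\le1$ for all $i\ne j$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\Y$ is a missing ridge. If $\gamma$ is a smooth curve in $\Kc(\G)$ through $\gamma(0)\in\Y\cap O$, then $h\circ\gamma$ has a local minimum at $0$. Hence $\dist(\gamma(t),\Y)=O(t^2)$, and $\gamma'(0)$ is tangent to $\Y$.

(a) By this observation, $\Y$ contains a nonempty relatively open subset of $\Kc(\G)$. Any such subset meets $\K(\G)$.

(b) Each $\epsilon_i$ is uncorrelated with $X_{\pa(i)}$. So $\Lambda$ consists of regression coefficients, which are continuous on the whole positive definite cone. So is $\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$. It follows that $\Kc(\G)=\K(\G)$.

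(c) For any digraph, $\K(\G)$ consists of the products $AA^T$ in which $A$ is invertible, has column $i$ supported on $\Pa(\{i\})$, and has no zero on its diagonal. Since $\|A\|^2=\tr(AA^T)$, dropping the last condition gives $\Kc(\G)$.

Choose $K=AA^T\in\Y\cap O$ with as many nonzero entries as possible. Its zero entries then vanish at all nearby points of $\Y$. Some $a_{ii}$ is zero, and $a_{ki}\ne0$ for some $k\in\pa(i)$. Only column $i$ can involve both $i$ and $k$, so $K_{ik}=a_{ii}a_{ki}=0$. Varying $a_{ii}$ gives a curve in $\Kc(\G)$ along which $K_{ik}$ has nonzero derivative. This curve is not tangent to $\Y$, a contradiction.
\end{proof}

\begin{example}
By (b), $\et(\G)=m(\G)$ for all ancestral graphs, including all bidirected graphs. The model of $1\to2\to3$, $2\bi3$ is not closed, but its closure is the whole cone \cite[Remark~1]{DFKP}. By (a) it has $\et(\G)=3$.
\end{example}

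\begin{example}
The simulations in \cite{DFKP} use a cyclic digraph on 100 nodes. For $i\le50$ it has $\Pa(\{i\})=\{i-1,i,i+3,50+i\}$, where the first three entries are read modulo 50. The other nodes have no parents. Condition (c) holds because $\pm1,\pm3,\pm4$ are distinct modulo 50. Ordering the nodes by their labels gives $m^*(\G)\le7$. So the MLE a.s.\ exists and is unique for $n\ge7$, which covers the sample sizes used there.
\end{example}

\section{Digraphs with feedback}\label{sec:digraph}

We prove Theorem~\ref{thm:fail}(a). Split $\{1,\dots,4k\}$ into consecutive sets $V_1,\dots,V_4$ of size $k$. Within each set, draw $i\to j$ whenever $i<j$. Also draw all edges from $V_a$ to $V_b$ for
\[
(a,b)\in\{(1,2),(2,3),(1,4),(3,4),(4,1),(4,2),(4,3)\}.
\]
The resulting digraph has $m(\G)=3k$. Its precision matrices are the products $AA^T$ with $A$ invertible and of the block form
\begin{equation}\label{eq:pattern}
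A=\begin{pmatrix}
A_{11}&*&0&*\\
0&A_{22}&*&0\\
0&0&A_{33}&*\\
{*}&*&*&A_{44}
\end{pmatrix},
\end{equation}
where the diagonal blocks are invertible and upper triangular.

In this section, numerical subscripts refer to blocks. Put $J=V_1\cup V_2\cup V_3$. Let $\F$ be the set of $J\times J$ matrices $B_{12}+B_{13}+B_{23}$, where each $B_{ab}$ is positive semidefinite and supported on $(V_a\cup V_b)^2$. This is a convex cone. It is closed because the trace of the sum bounds each summand. For $k=1$ it is the cone of matrices of factor width at most two \cite{BCPT}; see also \cite{DY}.

\begin{lemma}\label{lem:convex}
The set $\Kc(\G)$ consists of all positive definite $K$ with $K_{J,J}\in\F$.
\end{lemma}

\begin{proof}
One inclusion follows from \eqref{eq:pattern}. For the other, let $K_{J,J}=B_{12}+B_{13}+B_{23}$. By taking a generalized Schur complement, a positive semidefinite matrix on $V_a\cup V_b$ splits into two positive semidefinite matrices, one of rank at most $k$ and one supported on $V_a$.

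Split $B_{23}$ in this way and add its part on $V_2$ to $B_{12}$. Then split $B_{12}$ and $B_{13}$ and collect their parts on $V_1$. This writes $K_{J,J}=MM^T$, where $M$ has the zero blocks of the first three block rows of \eqref{eq:pattern}.

Take a square matrix $L$ with $LL^T=K$. Its first $3k$ rows have the same Gram matrix as the rows of $M$. Multiplying $L$ on the right by a suitable orthogonal matrix thus gives $K=AA^T$ with the zero blocks of \eqref{eq:pattern}. An orthogonal transformation of each block column makes the diagonal blocks upper triangular. An arbitrarily small change of the diagonal makes them invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}(a)]
Suppose that $K\in\K(\G)$ is an MLE, and put $\Delta=S_n-K^{-1}$. If $E$ is symmetric with $E_{J,J}\in\F$, then $K+tE\in\Kc(\G)$ for small $t>0$, so $\langle\Delta,E\rangle\ge0$. Hence $\Delta$ vanishes outside $J\times J$, and its principal submatrices $\Delta^{ab}$ on $V_a\cup V_b$, $a<b\le3$, are positive semidefinite. Rescaling $K$ shows that $\langle\Delta,K\rangle=0$.

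The four block columns of \eqref{eq:pattern} give $K_{J,J}=B_1+B_{12}+B_{23}+B_{13}$. Here $B_1$ is supported on $V_1$, where it equals the positive definite matrix $A_{11}A_{11}^T$. Each summand has a nonnegative inner product with $\Delta$, so all four inner products vanish.

From $B_1$ we get $\Delta_{11}=0$, and then $\Delta_{12}=\Delta_{13}=0$. Let $a\in\{2,3\}$. Positive semidefinite matrices with inner product zero have product zero, so $B_{1a}\Delta^{1a}=0$. The off-diagonal block of $B_{1a}$ is $K_{1a}$, whence
\begin{equation}\label{eq:slack}
K_{1a}\Delta_{aa}=0,\qquad a=2,3.
\end{equation}
As $\Delta^{23}$ is positive semidefinite, the columns of $\Delta_{ab}$ lie in the range of $\Delta_{aa}$ for $a,b\in\{2,3\}$. So the first block row of $K\Delta$ vanishes, that is,
\begin{equation}\label{eq:row}
K_{V_1,V}\,S_n=I_{V_1,V}.
\end{equation}

If $n<4k$, then a.s.\ the first column of $\X$ is a linear combination of the others. So $S_nq=0$ for some $q$ whose first entry is nonzero, which contradicts \eqref{eq:row}.

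If $n\ge4k$, then \eqref{eq:row} gives $K_{1a}=(S_n^{-1})_{1a}$, and these blocks are a.s.\ invertible. By \eqref{eq:slack}, $\Delta=0$. Outside a null set, an MLE therefore exists only if $(S_n^{-1})_{J,J}\in\F$. The matrix of all ones is not in $\F$, since each of its positive semidefinite summands is a multiple of it. As $\F$ is closed, it misses a nonempty open set of positive definite matrices. Thus there is no MLE with positive probability.
\end{proof}

\section{Bow-free acyclic graphs}\label{sec:bap}

We prove Theorem~\ref{thm:fail}(b) by forcing two edge coefficients to lie on a cusp whose tip is not in the model.

Start with three disjoint directed paths
\[
a_0\to a_1\to a_2\to a_3\to a_4,\qquad b_0\to b_1\to b_2\to b_3,\qquad c\to d .
\]
Denote the coefficients on the first two by $\alpha_1,\dots,\alpha_4$ and $\beta_1,\beta_2,\beta_3$. For $s=1,\dots,6$, choose a subpath from $j_s$ to $k_s$ of the first path and a subpath from $j_s'$ to $k_s'$ of the second, such that their products of coefficients $(\pi_s,\pi_s')$ are
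\[
(\alpha_1,\beta_1),\ (\alpha_2,\beta_1),\ (\alpha_3,\beta_1),\
(\alpha_4,\beta_2),\ (\alpha_4,\beta_3),\ (\alpha_1\alpha_2\alpha_3,\beta_2\beta_3).
\]
For each $s$, add a node $u_s$ with parents $k_s,k_s',d$ and an edge $c\bi u_s$. Call this graph $\G_0$. To obtain $\G$, add nodes $v_1,\dots,v_6$ with edges $u_s\to v_s$. Join each $v_s$ by bidirected edges to all other nodes except $j_s$, $j_s'$ and $u_s$. The graph $\G$ has 23 nodes and is bow-free and acyclic.

\begin{proof}[Proof of Theorem~\ref{thm:fail}(b)]
By Theorems~\ref{thm:old} and~\ref{thm:main}(c), it suffices to find a missing ridge.

The parameters of $\G_0$ are recovered by formulas that are smooth on the whole positive definite cone. The coefficients on the three paths are regression coefficients, and they determine the errors at the nodes of these paths. For a parent $k$ of $u_s$ we then have $\lambda_{ku_s}=\Cov(X_{u_s},\epsilon_k)/\Cov(\epsilon_k,\epsilon_k)$. Finally, $\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$.

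It follows that the covariance matrices on all 23 nodes whose submatrix for $\G_0$ lies in $\PD(\G_0)$ form a closed submanifold $\N$ of the positive definite cone. As coordinates on $\N$ we take the parameters of $\G_0$, the covariances of the $X_{v_s}$ with the errors of $\G_0$, and the covariance matrix of the $X_{v_s}$.

Let $y_s$ and $f_s$ be the vectors of covariances of $X_{v_s}$ and of $X_{u_s}$, respectively, with $(\epsilon_{j_s},\epsilon_{j_s'},\epsilon_{u_s})$. The only restriction on $\epsilon_{v_s}=X_{v_s}-\lambda_{u_sv_s}X_{u_s}$ is that it be uncorrelated with these three errors. So $\PD(\G)$ is the subset of $\N$ on which $y_s\in\R f_s$ for all $s$. We have
\[
f_s=\big(\omega_{j_sj_s}\lambda_{k_su_s}\pi_s,\ \omega_{j_s'j_s'}\lambda_{k_s'u_s}\pi_s',\ \xi_s\big),
\qquad \xi_s=\omega_{u_su_s}+\lambda_{cd}\lambda_{du_s}\omega_{cu_s}.
\]
Replace each coordinate $\omega_{u_su_s}$ by $\xi_s$. Write the coordinates as $(\alpha,\beta,\xi,\eta)$, where $\eta$ collects all the remaining ones.

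Choose $\Sigma_0\in\N$ as follows. Set $\alpha=\beta=0$ and all other coefficients of $\G_0$ equal to one. Set $\omega_{cc}=7$, $\omega_{cu_s}=-1$, and all other error variances of $\G_0$ equal to one. This error covariance matrix is positive definite, and $\xi=0$. Take $y_s=(1,1,1)$, and make the variances of the $X_{v_s}$ large enough for $\Sigma_0$ to be positive definite.

Near $\Sigma_0$, a point of $\N$ lies in $\PD(\G)$ if and only if each $f_s$ is a nonzero multiple of $y_s$. The closed condition $f_s\in\R y_s$ reads
\[
\pi_s=g_s(\eta)\pi_s',\qquad \xi_s=g_s'(\eta)\pi_s',
\]
with smooth positive functions $g_s,g_s'$. The six equations on the left are equivalent to
\[
\alpha_i=g_i\beta_1\ \ (i\le3),\qquad \beta_2=\alpha_4/g_4,\qquad
\beta_3=\alpha_4/g_5,\qquad \alpha_4^2=g\beta_1^3,
\]
where $g=g_1g_2g_3g_4g_5/g_6$. For fixed $\eta$, the solutions form the curve given by $\beta_1=t^2$ and $\alpha_4=\sqrt g\,t^3$. Its points with $t\ne0$ lie in $\PD(\G)$. Its point with $t=0$ does not, because there $f_s=0$.

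Near $\Sigma_0$, the closure of $\PD(\G)$ is thus the union of these curves. On this union, $\|(\alpha,\beta,\xi)\|\le C\beta_1$ for a constant $C$. Hence the part of $\{\alpha=\beta=\xi=0\}$ near $\Sigma_0$ is a missing ridge, with $h$ a multiple of $\beta_1$.
\end{proof}

\section{Hardness from polynomial systems}\label{sec:hard}

Polynomial systems were encoded in path diagrams in \cite{DZBL}, where a covariance matrix is part of the input. In Theorem~\ref{thm:hard} the input is the graph alone. The reduction must therefore work even though we cannot choose the constants in the equations.

A \emph{system} consists of a finite set $T$ of \emph{ports}, vectors $x_i\in\R^T$ with prescribed supports, and distinct constraints of the forms
\[
\text{(C)}\ \ x_{ik}-x_{jk}=c,\qquad
\text{(S)}\ \ \sum_kx_{ik}=c,\qquad
\text{(P)}\ \ \sum_k\rho_kx_{ik}x_{jk}=c,\qquad
\text{(N)}\ \ x_{ik}\ne x_{jk}.
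\]
Here $i\ne j$, and in (C) and (N) the port $k$ lies in both supports. The unknowns are the entries within the supports, and all other entries are zero. Each equation has its own right-hand side $c\in\R$. These right-hand sides and the weights $\rho_k>0$ range over a parameter space $\Theta$.

\begin{lemma}\label{lem:encode}
From a system one can construct in polynomial time an acyclic mixed graph $\G$ with the following property. There are a closed submanifold $\N\supseteq\PD(\G)$ of the positive definite cone, a dense open set $\N^\circ\subseteq\N$, and a surjective submersion $\theta:\N^\circ\to\Theta$, such that $\Sigma\in\N^\circ$ lies in $\PD(\G)$ if and only if the system is solvable for $\theta(\Sigma)$.

This remains true if the system also contains equations $\sum_s\pm\xi_s=c$, where the $\xi_s$ are unknowns and may be repeated.
\end{lemma}

\begin{proof}
The nodes of $\G$ are $U=T\cup\{0\}$ and a further set $J$. There are no edges within $U$. Each pair $(i,k)\in J\times U$ has one of three types. It is \emph{free} if $k\to i$ and $k\bi i$, it is \emph{zero} if only $k\to i$, and it is \emph{fixed} if only $k\bi i$. Certain pairs in $J$ are \emph{linked}, and these are nonadjacent. All other pairs in $J$ are joined by a bidirected edge.

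Let $\N$ be the set of positive definite $\Sigma$ with $\Sigma_{U,U}$ diagonal. It has the coordinates
\[
\Sigma_{U,U},\qquad b=\Sigma_{J,U}\Sigma_{U,U}^{-1/2},\qquad \Gamma=\Sigma_{J,J}-bb^T,
\]
where $b$ is arbitrary and $\Gamma$ is positive definite. Put $u_{ik}=b_{ik}-\lambda_{ki}\sqrt{\Sigma_{kk}}$. For $i,j\in J$ and $k\in U$,
\[
\Cov(\epsilon_i,\epsilon_k)=\sqrt{\Sigma_{kk}}\,u_{ik},\qquad
\Cov(\epsilon_i,\epsilon_j)=\Gamma_{ij}+u_i^Tu_j .
\]
So $\Sigma\in\N$ lies in $\PD(\G)$ if and only if there are vectors $u_i$ with $u_{ik}=0$ for zero pairs, $u_{ik}=b_{ik}$ for fixed pairs, and $u_i^Tu_j=-\Gamma_{ij}$ for linked pairs.

We now list the nodes of $J$. All types not mentioned are zero.
\begin{itemize}
\item Each vector $x_i$ gets a node $i$, fixed at $0$ and free on the support of $x_i$. For a constraint (P), link $i$ and $j$.
\item One node $w$ is fixed at all ports. For a constraint (S), link $i$ and $w$.
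\item Each constraint (C) or (N) gets a node $e$ that is free at $0$ and linked to $i$ and $j$. At $k$ it is fixed for (C) and free for (N).
\end{itemize}

Assume that $b$ is nonzero at all fixed pairs. Substitute $u_{ik}=b_{i0}x_{ik}/b_{wk}$ for $k\in T$, and put $\rho_k=b_{wk}^{-2}$. The link $\{i,w\}$ becomes (S) with $c=-\Gamma_{iw}/b_{i0}$. The link $\{i,j\}$ becomes (P) with $c=-1-\Gamma_{ij}/(b_{i0}b_{j0})$. Eliminating $u_{e0}$ from the two links at $e$ leaves
\[
u_{ek}(x_{ik}-x_{jk})=\delta_e,\qquad
\delta_e=b_{wk}\Big(\frac{\Gamma_{je}}{b_{j0}}-\frac{\Gamma_{ie}}{b_{i0}}\Big).
\]
If $u_{ek}$ is fixed, this is (C) with $c=\delta_e/b_{ek}$. If $u_{ek}$ is free and $\delta_e\ne0$, it is solvable exactly when (N) holds.

Let $\N^\circ$ be defined by these nonvanishing conditions, and let $\theta=(\rho,c)$. For given $b$, each right-hand side is a nonconstant affine function of off-diagonal entries of $\Gamma$ that occur in no other constraint. Thus $\theta$ is a submersion. It is onto because the diagonal of $\Gamma$ may be arbitrarily large.

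For the last claim, let $\xi$ be an unknown at port $k$. Add a vector supported on $k$ and a new port $k'$, tie it to $\xi$ by (C), and impose (S) on it. Its entry at $k'$ is then $-\xi$ plus a constant. Applying this step once or twice to each term gives unknowns at distinct ports that equal $\pm\xi_s$ plus constants. Tie one more vector to these unknowns by (C), and impose (S) on it. Eliminating the new unknowns leaves $\sum_s\pm\xi_s=c$, where $c$ is a signed sum of right-hand sides used nowhere else. So $\theta$ is merely composed with a surjective submersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
It is $\Pi_2^p$-complete to decide the truth of a sentence
\begin{equation}\label{eq:qbf}
\forall z_1,\dots,z_r\ \exists z_{r+1},\dots,z_N:\ \varphi(z),
\end{equation}
where $\varphi$ is a conjunction of clauses with three literals each \cite{Stock,Wrath}. We represent true and false by $1$ and $-1$, so that literals have the form $\pm z_i$.

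\emph{Multiplication gates.} For $L$ gates, take ports $1,\dots,L$ and $*$. Let one vector have the entries $a_1,\dots,a_L,t$ at these ports. For each gate $g$, let a further vector have the entries $b_g,o_g$ at the ports $g,*$. Impose the linear equation $t=\tau$ and the constraints (P)
\[
\rho_ga_gb_g+\rho_*t\,o_g=c_g .
\]
For $\tau\ne0$, the output $o_g$ equals $\kappa_ga_gb_g$ plus a constant, where $\kappa_g=-\rho_g/(\rho_*\tau)$. All $\kappa_g$ have the same sign $\sigma$.

The input unknowns are stored in one more vector. Let $A,A'$ be signed sums, possibly empty, of inputs and outputs of earlier gates. Imposing $a_g-A=c'$ and $b_g-A'=c''$ gives an output
\[
A\odot A':=\kappa_g(A+c')(A'+c'')+\text{const}.
\]
Each use of $\odot$ is a new gate with its own parameters.

\emph{The system.} The inputs are $s,\zeta,z_1,\dots,z_N,v_1,\dots,v_r$, and one $v_C$ for each clause $C$. Form
\begin{align*}
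q_i&=(z_i-s)\odot(z_i+s),&&i\le N,\\
q_i'&=(0\odot z_i)\odot s-v_i\odot v_i,&&i\le r,\\
q_C&=(l_1+l_2+l_3+2s)\odot s-v_C\odot v_C,&&C=l_1\vee l_2\vee l_3.
\end{align*}
With $q$ running through all these expressions, put
\[
P=\sum_qq\odot q-(s\odot s)\odot(s\odot s).
\]
Let the last gate be $o_L=\zeta\odot(-\zeta)$, and complete the system with
\[
P-o_L=c_*,\qquad a_L\ne b_L .
\]
Let $\G$ be the graph from Lemma~\ref{lem:encode}. It is constructed in polynomial time.

Write $\vartheta$ for all parameters except $c_*$, and assume $\tau\ne0$. The inputs determine all other unknowns. The sum $a_L+b_L$ does not depend on the inputs, so
\[
\sigma(P-o_L)=R_\vartheta(s,z,v)+\tfrac14|\kappa_L|(a_L-b_L)^2,
\]
where $R_\vartheta$ is $\sigma P$ plus a constant. As $\zeta$ varies subject to $a_L\ne b_L$, the last term takes exactly the positive values. The system is therefore solvable if and only if
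\begin{equation}\label{eq:solv}
\sigma c_*>\mu(\vartheta):=\inf R_\vartheta .
\end{equation}

The polynomial $R_\vartheta$ has degree at most four. Its quartic part is
\begin{equation}\label{eq:quartic}
\sum_q|\kappa_q|\,\tilde q^{\,2}-\varepsilon s^4 .
\end{equation}
Here $\kappa_q$ belongs to the gate $q\odot q$, and $\varepsilon>0$ is proportional to the weight of the outer gate in the last term of $P$. The quadratic parts $\tilde q$ are
\[
\kappa(z_i^2-s^2),\qquad \kappa y_iz_is-\kappa'v_i^2,\qquad
\kappa(l_1+l_2+l_3+2s)s-\kappa'v_C^2,
\]
with varying constants $\kappa,\kappa'$ of sign $\sigma$. The number $y_i$ is the slope of the affine function $0\odot z_i$, and it takes any value as the parameter $c'$ of that gate varies.

Suppose that all $y_i\ne0$. A common zero of the $\tilde q$ with $s=0$ is trivial. One with $s=1$ exists exactly when $\varphi$ has a satisfying assignment with $z_i=\mathrm{sign}(y_i)$ for $i\le r$.

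\emph{True sentences.} If \eqref{eq:qbf} is true, such a zero exists whenever $\tau$ and all $y_i$ are nonzero. The form \eqref{eq:quartic} is negative there, so $\mu(\vartheta)=-\infty$. The system is thus solvable on a dense subset of $\Theta$. Since $\theta$ is an open map, the closure of $\PD(\G)$ is the manifold $\N$. By Corollary~\ref{cor:good}(a), $\et(\G)=m(\G)$.

\emph{False sentences.} Otherwise, choose $\vartheta$ with $\sigma=1$ such that the signs of the $y_i$ extend to no satisfying assignment. The sum in \eqref{eq:quartic} is then positive on the unit sphere. Decrease the weight of the outer gate until the whole form is positive there. For all nearby $\vartheta$, the infimum $\mu(\vartheta)$ is finite. It is semialgebraic, and so it is smooth on some nonempty open set.

Over that set, \eqref{eq:solv} shows that $\PD(\G)$ is given within $\N^\circ$ by $h>0$, where $h=c_*-\mu(\vartheta)$ is smooth with nonzero gradient. The closure is given by $h\ge0$. So $\{h=0\}$ is a missing ridge, and $\et(\G)=\infty$.
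\end{proof}

\section{Connections to undirected graphical models}\label{sec:undirected}

The model of $\G_Q$ is contained in the undirected graphical model of $H_Q$. The least $n$ at which the map $\phi$ in Lemma~\ref{lem:transfer} is generically a submersion is the \emph{generic completion rank} of $H$. It bounds the maximum likelihood threshold of the undirected model \cite{BS,GS,Uhler}. Our proof uses only the submersion property, so Theorem~\ref{thm:main} remains true with this rank in place of the coloring number. Neither bound is sharp for every cyclic graph.

\begin{example}\label{ex:cycle}
Let $\G$ be a directed cycle of length $p\ge3$. Then $m(\G)=2$, while the undirected cycle has coloring number and generic completion rank $3$. The set $\Kc(\G)$ consists of the positive definite sums $\sum_iB_i$, where $B_i$ is positive semidefinite, is supported on $\{i-1,i\}^2$, and has rank at most one. Indices are read modulo $p$.

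The rank condition can be dropped; compare \cite{DY}. Indeed, among all decompositions of a given matrix without that condition, take one that minimizes $\sum_i(B_i)_{ii}$. If some $B_i$ had rank two, a small part of its $(i,i)$ entry could be moved to $B_{i+1}$, lowering the sum. So $\Kc(\G)$ is convex. Lemma~\ref{lem:compact} and strict concavity of $\ell$ give $\etc(\G)=2$.
\end{example}

\section{Discussion}\label{sec:discussion}

For acyclic diagrams, the sample size that makes the likelihood bounded already determines a unique fitted distribution. Whether this distribution a.s.\ has a structural representation then does not depend on the sample size. By Theorem~\ref{thm:hard}, neither answer has efficiently checkable certificates in general, unless $\mathrm{NP}=\mathrm{coNP}$.

When there is no MLE, no maximizing sequence of parameters $(\Lambda,\Omega)$ has a limit point in the parameter space. Low-rank tensor approximation is known to fail in this way on sets of positive volume \cite{dSL}. Sparsity does not prevent the problem. Take $r$ disjoint copies of the four-node digraph from Section~\ref{sec:digraph}, with standard normal data. Then $m(\G)=3$, yet for each fixed $n$ the probability that an MLE exists decays at least exponentially in $r$.

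Our results do not give the exact thresholds for all cyclic graphs. When $m(\G)<m^*(\G)$, we have not decided whether $\etc(\G)=m(\G)$ always holds, as it does in Example~\ref{ex:cycle}. Nor do we know whether $\et(\G)$ can be finite and larger than $m(\G)$.

\begin{thebibliography}{99}\small

\bibitem{AKRS} Am\'endola, C., Kohn, K., Reichenbach, P. and Seigal, A. (2021). Invariant theory and scaling algorithms for maximum likelihood estimation. \emph{SIAM J. Appl. Algebra Geom.} 5, 304--337.

\bibitem{BS} Blekherman, G. and Sinn, R. (2019). Maximum likelihood threshold and generic completion rank of graphs. \emph{Discrete Comput. Geom.} 61, 303--324.

\bibitem{BCR} Bochnak, J., Coste, M. and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer.

\bibitem{BCPT} Boman, E. G., Chen, D., Parekh, O. and Toledo, S. (2005). On factor width and symmetric H-matrices. \emph{Linear Algebra Appl.} 405, 239--248.

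\bibitem{BP} Brito, C. and Pearl, J. (2002). A new identification condition for recursive models with correlated errors. \emph{Struct. Equ. Model.} 9, 459--474.

\bibitem{dSL} de Silva, V. and Lim, L.-H. (2008). Tensor rank and the ill-posedness of the best low-rank approximation problem. \emph{SIAM J. Matrix Anal. Appl.} 30, 1084--1127.

\bibitem{DZBL} D\"orfler, J., van der Zander, B., Bl\"aser, M. and Li\'skiewicz, M. (2024). On the complexity of identification in linear structural causal models. \emph{Advances in Neural Information Processing Systems} 37.

\bibitem{Drton} Drton, M. (2016). Algebraic problems in structural equation modeling. arXiv:1612.05994.

\bibitem{DFKP} Drton, M., Fox, C., K\"aufl, A. and Pouliot, G. (2019). The maximum likelihood threshold of a path diagram. \emph{Ann. Statist.} 47, 1536--1553. Numbering as in arXiv:1805.05485.

\bibitem{DFW} Drton, M., Fox, C. and Wang, Y. S. (2019). Computation of maximum likelihood estimates in cyclic structural equation models. \emph{Ann. Statist.} 47, 663--690.

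\bibitem{DR} Drton, M. and Richardson, T. S. (2004). Iterative conditional fitting for Gaussian ancestral graph models. \emph{Proc. 20th Conference on Uncertainty in Artificial Intelligence}. arXiv:1207.4118.

\bibitem{DY} Drton, M. and Yu, J. (2010). On a parametrization of positive semidefinite matrices with zeros. \emph{SIAM J. Matrix Anal. Appl.} 31, 2665--2680.

\bibitem{DIL} Drusvyatskiy, D., Ioffe, A. D. and Lewis, A. S. (2016). Generic minimizing behavior in semialgebraic optimization. \emph{SIAM J. Optim.} 26, 513--534.

\bibitem{GS} Gross, E. and Sullivant, S. (2018). The maximum likelihood threshold of a graph. \emph{Bernoulli} 24, 386--407.

\bibitem{MRS} Makam, V., Reichenbach, P. and Seigal, A. (2021). Symmetries in directed Gaussian graphical models. arXiv:2108.10058.

\bibitem{Stock} Stockmeyer, L. J. (1976). The polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3, 1--22.

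\bibitem{Uhler} Uhler, C. (2012). Geometry of maximum likelihood estimation in Gaussian graphical models. \emph{Ann. Statist.} 40, 238--261.

\bibitem{Wrath} Wrathall, C. (1976). Complete sets and the polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3, 23--33.

\end{thebibliography}
\end{document}
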